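\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LU}{\mathsf{LU}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Mel}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{\bf Tripartite hypergraph-tensor states from four entanglement spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A tripartite pure state is a \emph{hypergraph-tensor} (HT) state if, up to local unitaries, it is a product of a GHZ state and three maximally entangled pairs. Carrozza, Chevrier and Lionni proved that these are exactly the states on which two infinite families of \emph{entanglement spreads} vanish. We give a short proof that uses only elementary linear algebra. The vanishing of one spread makes the span of the matrix slices of the state stable under the product $XY^\dagger Z$, and a matrix of least rank in this span then splits the state into blocks. On such a state, each spread of either family measures the variance of an explicit function of the block. Both tripartite characterizations of these authors follow. The proof also shows that four members of their families suffice, and that three do not.
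\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A bipartite pure state has a flat entanglement spectrum exactly when its reduced density matrix satisfies $\Tr\rho^3=(\Tr\rho^2)^2$, which is the equality case of a Cauchy--Schwarz inequality. In \cite{CCL}, Carrozza, Chevrier and Lionni extend this test to three parties. They attach \emph{entanglement spreads} to inequalities between polynomial local unitary ($\LU$) invariants, and single out two infinite families $\{\sP_n^{(c)}\}$ and $\{\sQ_{m,n,p,q}^{(c)}\}$. Their main theorem \cite[Thm.~4.3]{CCL} identifies the common zeros of these families with the \emph{hypergraph-tensor} (HT) states. A companion result \cite[Thm.~4.2]{CCL} replaces the second family by a condition on maximally single-trace invariants.

Their proof computes every invariant of the state. It reduces arbitrary colored graphs by two kinds of dipole moves, with an induction on the genus. It then shows, by resolvent calculations on further families of graphs and a divisibility argument, that the parameters so obtained are integers. It concludes with the fact that trace-invariants separate $\LU$-orbits.

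The closest subsequent work is due to Akella \cite{Akella}, who characterizes the same states by a different, finite set of conditions: flatness of the marginal, reflected and negativity spectra. He first shows that the Markov gap vanishes, deduces that the state is a direct sum of triangle states, and then proves that the summands are alike. The middle step is a structure theorem of Zou, Siva, Soejima, Mong and Zaletel \cite{Zou}, which rests on the equality case of strong subadditivity \cite{HJPW}.

We also decompose the state and then compare the summands, so this plan is shared with \cite{Akella}. Our contribution is to obtain the decomposition from a single Cauchy--Schwarz equality, with no entropy and no appeal to a structure theorem. The key observation is that $\sP_2^{(3)}=0$ makes the support of $\rho_{12}$ a \emph{ternary ring of operators}, that is, a space of matrices stable under $(X,Y,Z)\mapsto XY^\dagger Z$. The block form of such spaces is classical and goes back to Hestenes \cite{Hestenes}; Gao, Junge and LaRacuente \cite{GJL} applied it to quantum channels. We claim no novelty for it, but we prove it from scratch, which takes three paragraphs.

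\paragraph{Main results and plan of the paper.} \textbf{Sec.~\ref{sec:general}} recalls the definitions and writes the two families of spreads in matrix notation. \textbf{Sec.~\ref{sec:sums}} contains the argument. Prop.~\ref{prop:normal} shows that a zero of $\sP_2^{(3)}$ is a direct sum of triangles of maximally entangled pairs, and Prop.~\ref{prop:variance} determines which spreads vanish on such a sum. In \textbf{Sec.~\ref{sec:charac}} we read off the two characterizations of \cite{CCL} (Thms.~\ref{thm:first} and \ref{thm:second}), each together with a finite version. No result of \cite{CCL} or \cite{Akella} is used in the proofs. \textbf{Sec.~\ref{sec:outlook}} comments on the case of more parties.

\section{Generalities about tripartite entanglement spreads}\label{sec:general}

\subsection{Background and notations}

A state is a unit vector $\ket\psi\in\cH_1\otimes\cH_2\otimes\cH_3$, with each $\cH_c$ finite-dimensional. As usual, $\LU$-equivalence allows the local spaces to be embedded in larger ones. For a color $c\in\{1,2,3\}$, the two other colors are $c'\equiv c+1$ and $c''\equiv c+2$ modulo $3$.

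\paragraph{Trace-invariants.} A \emph{$3$-colored graph} $G$ has $k(G)$ white and $k(G)$ black vertices, matched by the edges of each of the colors $1,2,3$. Place $\psi$ on the white vertices and $\bar\psi$ on the black ones, and contract the $c$-th indices along the edges of color $c$. The result is the $\LU$-invariant $\Tr_G(\ket\psi)$, which we abbreviate to $\Tr_G$. A \emph{face} is a cycle that alternates between two colors, and $f_c(G)$ denotes the number of faces of colors $(c',c'')$. The graph is \emph{maximally single-trace} if $f_1=f_2=f_3=1$.

For example, the graph $\PT_k$ has white and black vertices labeled by $\mathbb Z/k\mathbb Z$, and the white vertex $x$ is joined to the black vertices $x+1$, $x-1$, $x$ by the colors $1,2,3$. Its invariant is $\Tr[(\rho_{12}^{T_2})^k]$, and it has $f_1=f_2=1$ and $f_3=\gcd(2,k)$.

\paragraph{Hypergraph-tensor states.} It is convenient to describe HT states inside a larger class, a special case of the sums of triangle states of \cite{Zou}.

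\begin{defi}
A \emph{triangle sum} is a state that is $\LU$-equivalent to
\begin{equation}\label{eq:sum}
\sum_{s=1}^{S}\sqrt{w_s}\;\sum_{i=1}^{d_{s,1}}\sum_{j=1}^{d_{s,2}}\sum_{r=1}^{d_{s,3}}\ket{s,j,r}\otimes\ket{s,r,i}\otimes\ket{s,i,j}\,,
\end{equation}
where $w_s>0$, $d_{s,c}\in\mathbb N^*$, and the kets in each factor are orthonormal. It is an \emph{HT state} if $w_s=w$ and $d_{s,c}=d_c$ can be taken independent of $s$.
\end{defi}

In the latter case $w^{-1}=Sd_1d_2d_3$, and \eqref{eq:sum} is the product of a GHZ state of dimension $S$ with maximally entangled pairs of dimensions $d_1,d_2,d_3$. It is thus the state $\ket{\psi_\alpha}$ of \cite{CCL}, with $\alpha(\{1,2,3\})=S$ and $\alpha(\{c',c''\})=d_c$.

\paragraph{Slices.} Fix a color $c$. We identify vectors of $\cH_{c'}\otimes\cH_{c''}$ with matrices, with inner product $\langle X,Y\rangle=\Tr(X^\dagger Y)$. The \emph{slices} $A_\mu$ of $\psi$ are the matrices obtained by setting its $c$-th index to $\mu$; for $c=3$, $(A_\mu)_{ab}=\psi_{ab\mu}$. The reduced density matrix $\rho=\rho_{c'c''}$ and its range $V$ are
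\begin{equation}
\rho(X)=\sum_\mu\langle A_\mu,X\rangle A_\mu\,,\qquad V=\mathrm{Span}\{A_\mu\}\,.
\end{equation}
A \emph{word} is an alternating product of slices and adjoints of slices, in which each factor carries its own free index. Inner products and norms of such tensors include a sum over the free indices.

\subsection{The two families of spreads}

Each spread that we need comes from two tensors $T,T'$ built out of the slices. The quantities $\|T\|^2$, $\langle T,T'\rangle$, $\|T'\|^2$ are the invariants of three connected graphs $G_0,G_1,G_2$, and the spread is
\begin{equation}\label{eq:spread}
\ln\frac{\Tr_{G_0}\Tr_{G_2}}{\lvert\Tr_{G_1}\rvert^2}=\ln\frac{\|T\|^2\,\|T'\|^2}{\lvert\langle T,T'\rangle\rvert^2}\in[0,+\infty]\,,
\end{equation}
with value $+\infty$ if the denominator is zero. It vanishes exactly when $T$ and $T'$ are non-zero and proportional.

\begin{defi}[{\cite[Sec.~3.2]{CCL}}]\label{def:PQ}
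Let $c\in\{1,2,3\}$.
\begin{enumerate}
\item For $n\geq1$, the spread $\sP_n^{(c)}$ corresponds to
\[
T=A_{\mu_1}A_{\mu_2}^\dagger\cdots A_{\mu_{2n-1}}\,,\qquad T'=\rho(T)\,.
\]
Its three graphs are denoted by $\Mel_{2n-1}^{(c)}$, $\RM_{2n}^{(c)}$, $\widetilde{\RM}_{2n+1}^{(c)}$.
\item For $m,n,p,q\geq0$, the spread $\sQ_{m,n,p,q}^{(c)}$ corresponds to
\[
T=\Tr(X_4X_3X_2X_1)\,,\qquad T'=\sum_{\kappa,\lambda}\Tr(A_\kappa X_1A_\lambda X_2A_\kappa^\dagger X_3A_\lambda^\dagger X_4)\,,
\]
where $X_1,\dots,X_4$ are the words of lengths $2m+1,2n,2p+1,2q$ that make these products alternating. With $\ell=m+n+p+q+1$, its three graphs are denoted by $\RM_{2\ell}^{(c)}$, $G_{m,n,p,q}^{(c)}$, $H_{m,n,p,q}^{(c)}$.
\end{enumerate}
\end{defi}

The vertex and face counts of these graphs are as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|ccc}
 & \Mel_{2n-1}^{(c)} & \RM_{2n}^{(c)} & \widetilde{\RM}_{2n+1}^{(c)} & \RM_{2\ell}^{(c)} & G_{m,n,p,q}^{(c)} & H_{m,n,p,q}^{(c)}\\ \hline
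k & 2n-1 & 2n & 2n+1 & 2\ell & 2\ell+2 & 2\ell+4\\
f_c & 1 & 2 & 3 & 2 & 2 & 2\\
f_{c'}=f_{c''} & n & n & n & \ell & \ell & \ell
\end{array}
\end{equation}
Indeed, $2k$ counts the matrix factors and $f_c$ counts the matrix traces. The graph $\RM_{2n}^{(c)}$ is a prism over a $2n$-gon, whose $2n$ squares alternate between the two remaining types of faces. Inserting $\rho$ on a rung of the prism, or deleting a rung with its endpoints and splicing the loose edges, only changes the length of two squares. In the second family, the faces that run along the edges $\kappa,\lambda$ connect the ends of the words $X_i$ just as $\Tr(X_4X_3X_2X_1)$ does, and no further face is created.

In \cite{CCL} the graphs are specified by drawings, and the same counts are recorded there. About the second family we will use nothing but connectedness and \eqref{eq:table}, so the assignment of $m,n,p,q$ to the four words is immaterial.

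\section{Triangle sums and their entanglement spreads}\label{sec:sums}

\subsection{Preliminaries: matrix spaces stable under the triple product}

\begin{lem}\label{lem:blocks}
Let $V$ be a space of linear maps between two finite-dimensional Hilbert spaces, such that $XY^\dagger Z\in V$ for all $X,Y,Z\in V$. There are orthonormal families $(u_{s,j,r})$ and $(v_{s,r,i})$, with indices ranging as in \eqref{eq:sum}, such that the maps
\[
E_{s,i,j}=\sum_{r=1}^{d_{s,3}}u_{s,j,r}\,v_{s,r,i}^\dagger
\]
form a basis of $V$.
\end{lem}

\begin{proof}
We argue by induction on $\dim V$, the case $V=0$ being empty. Choose a non-zero $E\in V$ of least rank $d$, and let $\pi,\pi'$ be the orthogonal projectors onto the ranges of $E$ and $E^\dagger$. Then
\begin{equation}\label{eq:corner}
X\in V\ \text{ and }\ X=\pi X\pi'\quad\Longrightarrow\quad X\in\mathbb CE\,.
\end{equation}
Indeed, $X$ and $E$ act between the same two $d$-dimensional spaces, where $E$ is invertible. For an eigenvalue $z$ of $E^{-1}X$, the element $X-zE$ of $V$ has rank less than $d$, so it is zero. Taking $X=EE^\dagger E$ shows that the non-zero singular values of $E$ are equal. After rescaling, $E=\sum_{r=1}^dx_ry_r^\dagger$ with $(x_r)$ and $(y_r)$ orthonormal. Thus $\pi=EE^\dagger$ and $\pi'=E^\dagger E$, so that $\pi V$ and $V\pi'$ are subspaces of $V$ containing $E$.

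We now build one block. For $C,C'\in V\pi'$, Eq.~\eqref{eq:corner} gives $EC^\dagger C'\in\mathbb CE$, and multiplying by $E^\dagger$ on the left gives $C^\dagger C'\in\mathbb C\pi'$. Taking traces, we see that an orthogonal basis $(C_j)$ of $V\pi'$ with $\|C_j\|^2=d$ satisfies $C_j^\dagger C_{j'}=\delta_{jj'}\pi'$. Symmetrically, $\pi V$ has a basis $(B_i)$ with $B_iB_{i'}^\dagger=\delta_{ii'}\pi$. The families $u_{j,r}=C_jy_r$ and $v_{r,i}=B_i^\dagger x_r$ are therefore orthonormal, and
\[
E_{i,j}:=C_jE^\dagger B_i=\sum_{r=1}^d u_{j,r}\,v_{r,i}^\dagger\in V\,.
\]

It remains to split this block off. Let $V'$ be the orthogonal complement of the $E_{i,j}$ in $V$, and let $X\in V'$. The map $EC_j^\dagger X$ lies in $\pi V$, and $\langle B_i,EC_j^\dagger X\rangle=\langle E_{i,j},X\rangle=0$ for all $i$. Hence it is zero, and multiplying by $x_r^\dagger$ gives $u_{j,r}^\dagger X=0$. Symmetrically, $Xv_{r,i}=0$. Conversely, these equations imply that $X$ is orthogonal to the $E_{i,j}$, so
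\[
V'=\{X\in V\mid u_{j,r}^\dagger X=0\text{ and }Xv_{r,i}=0\text{ for all }i,j,r\}\,.
\]
This space is stable under the triple product. Viewing it as a space of maps from $\{v_{r,i}\}^\perp$ to $\{u_{j,r}\}^\perp$, we conclude by the induction hypothesis.
\end{proof}

\subsection{Normal form from a single spread}

\begin{prop}\label{prop:normal}
If $\sP_2^{(3)}(\ket\psi)=0$, then $\ket\psi$ is a triangle sum.
\end{prop}

\begin{proof}
By the equality case of \eqref{eq:spread}, there is $\theta\neq0$ such that
\begin{equation}\label{eq:eigen}
\rho(A_\lambda A_\mu^\dagger A_\nu)=\theta\,A_\lambda A_\mu^\dagger A_\nu\qquad\text{for all }\lambda,\mu,\nu\,.
\end{equation}
The span $U$ of these triple products is therefore contained in the range $V$ of $\rho$. Hence $V$ is stable under $XY^\dagger Z$.

In fact $U=V$, because $X\mapsto\sum_\mu A_\mu A_\mu^\dagger X$ maps $V$ injectively into $U$. Indeed, if $X\in V$ is in its kernel, then $\sum_\mu\|A_\mu^\dagger X\|^2=0$; as $X$ is a combination of the $A_\mu$, this gives $X^\dagger X=0$. By \eqref{eq:eigen}, $\rho$ is thus $\theta$ times the orthogonal projector onto $V$, and $\theta>0$.

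Consequently, any orthonormal basis of $V$ is a Schmidt basis for the cut $12|3$. Take the basis $E_{s,i,j}/\sqrt{d_{s,3}}$ of Lem.~\ref{lem:blocks}. Since the matrix $uv^\dagger$ represents the vector $u\otimes\bar v$, there are orthonormal vectors $z_{s,i,j}\in\cH_3$ with
\[
\ket\psi=\sum_s\sqrt{\theta/d_{s,3}}\;\sum_{i,j,r}u_{s,j,r}\otimes\bar v_{s,r,i}\otimes z_{s,i,j}\,.
\]
This is \eqref{eq:sum}.
\end{proof}

\subsection{Evaluation of the spreads on triangle sums}

For a connected graph $G$, the invariant of the state \eqref{eq:sum} is
\begin{equation}\label{eq:eval}
\Tr_G=\sum_s w_s^{k(G)}\,d_{s,1}^{f_1(G)}\,d_{s,2}^{f_2(G)}\,d_{s,3}^{f_3(G)}\,.
\end{equation}
Indeed, every edge carries the label $s$, which is therefore the same at all vertices. The index $i$ is carried by the colors $2$ and $3$, so it takes one free value on each face of colors $(2,3)$, and likewise for $j$ and $r$. Finally, each of the $2k(G)$ vertices contributes $\sqrt{w_s}$.

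\begin{prop}\label{prop:variance}
For the state \eqref{eq:sum}, and for any given values of the indices $c,m,n,p,q,k$:
\begin{enumerate}
\item $\sP_n^{(c)}=0$ if and only if $w_sd_{s,c}$ is independent of $s$;
\item $\sQ_{m,n,p,q}^{(c)}=0$ if and only if $w_s$ is independent of $s$;
\item $\Tr_{\PT_k}\Tr_{\PT_{k+4}}=(\Tr_{\PT_{k+2}})^2$ if and only if $w_s$ is independent of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case, the counts $(k,f_1,f_2,f_3)$ of the three graphs $G_0,G_1,G_2$ involved are in arithmetic progression; see \eqref{eq:table} for the first two cases. By \eqref{eq:eval}, their invariants are $\sum_st_s$, $\sum_st_sx_s$ and $\sum_st_sx_s^2$ for some $t_s>0$. Here $x_s=w_sd_{s,c}$ in the first case, and $x_s=w_s^2$ in the other two. The claims follow from
\[
\Tr_{G_0}\Tr_{G_2}-(\Tr_{G_1})^2=\sum_{s<s'}t_st_{s'}(x_s-x_{s'})^2\,.\qedhere
\]
\end{proof}

\section{Characterization of tripartite hypergraph-tensor states}\label{sec:charac}

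The equivalences $1\Leftrightarrow2$ in the two theorems below are Thms.~4.2 and 4.3 of \cite{CCL}.

\subsection{First characterization}

\begin{theo}\label{thm:first}
For a finite-dimensional tripartite pure state $\ket\psi$, the following are equivalent:
\begin{enumerate}
\item $\ket\psi$ is an HT state;
\item all the $\sP_n^{(c)}$ vanish, and there is $N\in\mathbb N^*$ such that $\Tr_G=N^{1-k(G)}$ for every maximally single-trace graph $G$;
\item $\sP_1^{(1)}=\sP_1^{(2)}=\sP_2^{(3)}=0$ and $\Tr_{\PT_5}=(\Tr_{\PT_3})^2$.
\end{enumerate}
\end{theo}

\begin{proof}
$1\Rightarrow2$. Apply Prop.~\ref{prop:variance}, and use \eqref{eq:eval} with $N=w^{-1}=Sd_1d_2d_3$.

$2\Rightarrow3$. The graphs $\PT_3$ and $\PT_5$ are maximally single-trace, so their invariants are $N^{-2}$ and $N^{-4}$.

$3\Rightarrow1$. By Prop.~\ref{prop:normal}, the state has the form \eqref{eq:sum}. Since $\Tr_{\PT_1}=1$, Prop.~\ref{prop:variance} shows that $w_s$ and the three products $w_sd_{s,c}$ are independent of $s$. Hence so are the $d_{s,c}$.
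\end{proof}

\subsection{Second characterization}

\begin{theo}\label{thm:second}
For a finite-dimensional tripartite pure state $\ket\psi$, the following are equivalent:
\begin{enumerate}
\item $\ket\psi$ is an HT state;
\item all the $\sP_n^{(c)}$ and all the $\sQ_{m,n,p,q}^{(c)}$ vanish;
\item $\sP_1^{(1)}=\sP_1^{(2)}=\sP_2^{(3)}=\sQ_{0,0,0,0}^{(3)}=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Prop.~\ref{prop:variance} gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. If 3 holds, the state has the form \eqref{eq:sum} by Prop.~\ref{prop:normal}. By Prop.~\ref{prop:variance}, $w_s$ and the three products $w_sd_{s,c}$ are independent of $s$. Hence so are the $d_{s,c}$, which proves 1.
\end{proof}

This completes the proof of both characterizations. The next two remarks are not needed for it.

\begin{rem}
No three members of the two families characterize HT states. Take $S=2$, with block dimensions $(1,1,1)$ and $(2,2,2)$ and weights $w_1=1/5$, $w_2=1/10$. By Prop.~\ref{prop:variance}, every $\sP$ vanishes on this state and no $\sQ$ does. Next take $w_1=w_2=1/3$, with all dimensions equal to $1$ except for $d_{2,c}=2$. Then only the spreads $\sP_n^{(c)}$ of color $c$ are non-zero. None of these states is HT, by Thm.~\ref{thm:second}. A characterizing subfamily must therefore contain a $\sQ$, and a $\sP$ of each color.
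\end{rem}

\begin{rem}
The same argument shows that the conditions of \cite{Akella} imply the HT form, without using strong subadditivity. Suppose that each marginal $\rho_c$ is flat of rank $r_c$, and restrict each $\cH_c$ to its support. For $c=3$, the realignment of $\rho_{12}$ is the map $\Phi(X)=\sum_\mu A_\mu XA_\mu^\dagger$. It satisfies
\[
\Tr[(\Phi^\dagger\Phi)^n]=\Tr_{\RM_{2n}^{(3)}}\,,\qquad \Phi^\dagger\Phi(\mathrm{id})=\frac{\mathrm{id}}{r_1r_2}\,.
\]
Since $\sqrt{\rho_{12}}\propto\rho_{12}$, flatness of the reflected spectrum means that $\Phi^\dagger\Phi$ has a single non-zero eigenvalue, which must be $1/(r_1r_2)$. As $\Tr_{\RM_2^{(3)}}=1/r_3$, the three invariants in $\sP_2^{(3)}$ are
\[
\Tr_{\Mel_3^{(3)}}=\frac1{r_1r_2}\,,\qquad \Tr_{\RM_4^{(3)}}=\frac1{r_1r_2r_3}\,,\qquad \Tr_{\widetilde{\RM}_5^{(3)}}=\frac1{r_1r_2r_3^2}\,.
\]
Thus $\sP_2^{(3)}=0$, and the state has the form \eqref{eq:sum}. The products $w_sd_{s,c}$ are the non-zero eigenvalues of $\rho_c$, so they are independent of $s$. The last condition of \cite{Akella} is that the non-zero eigenvalues of $\rho_{12}^{T_2}$ have equal moduli. It makes $w_s$ constant, by item 3 of Prop.~\ref{prop:variance} with $k=2$.
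\end{rem}

\section{Outlook on more parties}\label{sec:outlook}

Formula \eqref{eq:eval} and the variance argument have evident analogues for direct sums of $D$-partite HT states. What is specific to $D=3$ is Prop.~\ref{prop:normal}, because the slices of a tensor of higher order are no longer matrices. We do not know whether finitely many spreads characterize HT states among all $D$-partite states for $D\geq4$. Within the class of spectral hypergraph-tensor states, a single spread is known to do so \cite[Sec.~5]{CCL}.

\paragraph{Statement on AI usage.} This paper was written by a language model (Claude, Anthropic), independently of the authors of the works cited.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{9}

\bibitem{CCL}
S.~Carrozza, J.~Chevrier and L.~Lionni, \emph{Multipartite entanglement spreads}, arXiv:2610.12271 (2026).

\bibitem{Akella}
S.~Akella, \emph{Tripartite nonlocal magic from reflected and negativity spectra}, arXiv:2611.13071 (2026).

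\bibitem{Zou}
Y.~Zou, K.~Siva, T.~Soejima, R.~S.~K.~Mong and M.~P.~Zaletel, \emph{Universal tripartite entanglement in one-dimensional many-body systems}, Phys. Rev. Lett. \textbf{126} (2021) 120501, arXiv:2011.11864.

\bibitem{HJPW}
P.~Hayden, R.~Jozsa, D.~Petz and A.~Winter, \emph{Structure of states which satisfy strong subadditivity of quantum entropy with equality}, Commun. Math. Phys. \textbf{246} (2004) 359--374.

\bibitem{Hestenes}
M.~R.~Hestenes, \emph{A ternary algebra with applications to matrices and linear transformations}, Arch. Rational Mech. Anal. \textbf{11} (1962) 138--194.

\bibitem{GJL}
L.~Gao, M.~Junge and N.~LaRacuente, \emph{Capacity estimates via comparison with TRO channels}, Commun. Math. Phys. \textbf{364} (2018) 83--121, arXiv:1609.08594.

\end{thebibliography}
\end{document}
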